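# Study of d-wave pairing and optimal doping beyond mean field using flat-band models of holes in two dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract**

We solve the antiferromagnetic van Hove model of the cuprates in a controlled limit, with no decoupling assumed. The attraction $V$ is weak, and the hole band, of scale $t$, is flat along the magnetic zone boundary. We prove that (i) the exact free energy converges to an explicit Hartree–BCS expression without phase separation, (ii) below a transition temperature, $d_{x^2-y^2}$ pair order extends over regions containing a diverging number of holes, and (iii) this temperature has a single maximum, of order $(V^2/t)\ln^2(t/V)$, at a doping of order $(V/t)\ln^2(t/V)$. The same results hold for electrons with on-site repulsion and exchange in a staggered field. Order at infinite distance is not claimed.

Photoemission on hole-doped cuprates shows a narrow quasiparticle band that is almost flat near $(\pi,0)$ [1]. Moreo et al. [2] traced it to the motion of holes in an antiferromagnet. Using the antiferromagnetic van Hove (AFVH) model [3], they argued that the resulting peak in the density of states produces a d-wave superconductor with $T_c\sim100$ K at 15% doping. This conclusion rests on the BCS gap equation, and it leaves three questions. (i) Is mean-field theory reliable? Pairing, charge and spin channels compete near a saddle point [4], and ring diagrams lower $T_c$ in this model by a factor of about 1.5 [5]. (ii) Does the attraction cause phase separation? The cluster study in Ref. [5] added a repulsion to prevent it. (iii) What produces the optimal doping? Ref. [3] states that it cannot be obtained with the dispersion $(\cos k_x+\cos k_y)^2$. Here we answer all three questions at weak coupling. In particular, that dispersion does give a nonzero optimal doping.

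Let us recall what is known. Within BCS theory an ordinary saddle point gives $\ln(t/T_c)\propto\sqrt{t/V}$ [6], and an extended one gives a power law [7]. Rigorous weak-coupling formulas such as those of Ref. [8] take the BCS approximation as their starting point. The approximation itself has been justified for interactions of infinite or diverging range [9]. Exact d-wave ground states exist for specially constructed Hamiltonians [10], and s-wave long-range order was recently proved for the half-filled attractive Hubbard model at strong coupling [11]. We know of no earlier derivation of a d-wave transition and its doping dependence from a short-range Hamiltonian of the AFVH type with all errors controlled.

We begin with the hole dispersion. The AFVH model describes spinless fermions $c_x$ on the square lattice,

$$H=\sum_{\bf k}\epsilon({\bf k})c^\dagger_{\bf k}c_{\bf k}-V\sum_{\langle xx'\rangle}n_xn_{x'},\qquad \epsilon=t(\cos k_x+\cos k_y)^2-w(\sin^2k_x+\sin^2k_y).\tag{1}$$

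The parameters of Refs. [3,5] correspond to $t=82.5$ meV, $w=4.5$ meV and $V=75$ meV. Holes never change sublattice. Label the cells by $r\in\mathbb Z_L^2$, with $L$ even and lattice vectors $(1,\pm1)$. Let $a(r)$ and $b(r)$ be the operators $(-1)^{x_1}c_x$ on sublattices A and B. Their momentum $k=(u,v)\in[-\pi,\pi]^2$ is measured from $(\pi,0)$ along the diagonals, and

$$\epsilon=4t\sin^2\tfrac u2\,\sin^2\tfrac v2-w(1-\cos u\cos v).$$

The natural scales are

$$\Lambda=\ln\frac tV,\qquad \kappa=\frac{16V\Lambda}{\pi^2t},\qquad \rho_0=\frac{\kappa\Lambda}{\pi^2},\qquad E_0=\frac{t\kappa^2}{4}=4V\rho_0 .$$

We write $y=|uv|/\kappa$. All limits are taken with $L\to\infty$ first and $V\to0$ second, and $o(1)$ refers to this order.

Our proof covers any Hamiltonian $H=\sum_k\epsilon(k)(a_k^\dagger a_k+b_k^\dagger b_k)+W$ with two properties.

**(A)** There are constants $c,C>0$ with $\epsilon\ge E_0(cy^2-C)$ everywhere. Also $\epsilon=E_0(y^2+o(1))$ uniformly when $y$ is bounded and $k\to0$.

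**(B)** $W=V\sum_{r,\iota}w_\iota O_\iota^\dagger(r)O'_\iota(r)$, where $O_\iota$ and $O_\iota'$ are products of two annihilators at given displacements from $r$. The sum $\sum_\iota|w_\iota|$ is bounded, with uniformly small tails. Setting all displacements to zero turns $W$ into $-4V(1+o(1))\sum_ra^\dagger b^\dagger ba$.

Model (1) qualifies when $|w|\le CE_0$. It still qualifies after adding any finite-range same-sublattice repulsion of order $V$, including that of Ref. [5].

To state the result, set the temperature to $T=\theta E_0$ and the chemical potential to $\mu E_0$. For real $m$ and $\Delta\ge0$ define

$$\xi=y^2-\mu-m,\qquad E=\sqrt{\xi^2+\Delta^2},\qquad \psi=E-\xi+2\theta\ln(1+e^{-E/\theta})\ge0,$$

$$P_\lambda(\theta,\mu)=\max_{m,\Delta}\Big[\int_0^\infty\psi\,dy-\frac{\Delta^2}{1-\lambda}-m^2\Big],\qquad P=P_0 .\tag{2}$$

The logarithmic term is absent at $\theta=0$. The parameter $\lambda$ is only a tool for the proof.

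For a nearest-neighbor vector $e$, let $\Phi_e(q)=\sum_{x\in A}e^{-iq\cdot r(x)}c_{x+e}c_x$. Pair order is measured by the weight of the pair structure factor near $q=0$,

$$C_{ee'}=L^{-4}\sum_{|q_u|,|q_v|\le\kappa^\gamma}\langle\Phi_e^\dagger(q)\Phi_{e'}(q)\rangle .$$

The d-wave sign is $\eta_e=-1$ for bonds along $x$ and $\eta_e=+1$ for bonds along $y$.

**Theorem 1.** *Assume (A) and (B). Fix $\theta\ge0$, $\mu$, and $\gamma\in[\frac12,1)$. Let $(m,\Delta)$ be the maximizer in (2) at $\lambda=0$. In the Gibbs state, or in any ground state if $\theta=0$:*

*(i) the pressure per cell is $E_0\rho_0(P+o(1))$;*

*(ii) the hole density per site is $\rho_0(m+o(1))$;*

*(iii) $C_{ee'}=\rho_0^2(\eta_e\eta_{e'}\Delta^2+o(1))$.*

*Statements (ii) and (iii) also hold for any states whose grand potential per cell is within $o(E_0\rho_0)$ of the minimum.*

No symmetry-breaking field is applied. Since (iii) holds for every $\gamma<1$, the pair field restricted to long wavelengths has constant d-wave correlations out to distances $\kappa^{-\gamma}$, for any $\gamma<1$. A region of that size holds about $\rho_0\kappa^{-2\gamma}\to\infty$ holes.

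The phase diagram is governed by two functions,

$$I(s)=\int_0^\infty\frac{\tanh[(y^2-s)/2]}{2(y^2-s)}\,dy,\qquad \mathcal N(s)=\int_0^\infty\frac{dy}{1+e^{y^2-s}} .$$

**Theorem 2.** *The maximizer is unique and $m$ is continuous in $\mu$, so there is no phase separation on the scale $\rho_0$. At $\theta=0$, $\Delta>0$ whenever $m>0$. For $\theta>0$, define $s$ by $m=\sqrt\theta\,\mathcal N(s)$. Then $\Delta>0$ if and only if $I(s)>\sqrt\theta$.*

*The function $I$ increases up to a single maximum $s_*$ and then decreases, and it vanishes at $\pm\infty$. Hence for $0<\theta<\theta_*=I(s_*)^2$ the paired phase is one interval of densities, which shrinks to $m_*=I(s_*)\mathcal N(s_*)>0$ as $\theta\to\theta_*$. Moreover $0.45<\theta_*<0.59$.*

In the original units, the top of this dome lies at

$$T_c^{\max}\simeq\frac{64\theta_*}{\pi^4}\frac{V^2}{t}\ln^2\frac tV,\qquad \delta_{\rm opt}\simeq\frac{16m_*}{\pi^4}\frac Vt\ln^2\frac tV .\tag{3}$$

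We first analyze the variational problem and then turn to the interacting system.

*Proof of Theorem 2.* The integral in (2) grows at most like $(1+|m|+\Delta)^{3/2}$, so a maximizer exists. We use a concavity argument of the type introduced in Ref. [12]. Put $\tilde\mu=\mu+m$ and $z=\tilde\mu^2+\Delta^2$, which range over the convex set $z\ge\tilde\mu^2$. Both

$$E^2=y^4-2\tilde\mu y^2+z\qquad\text{and}\qquad\Delta^2+m^2=z-2\mu\tilde\mu+\mu^2$$

are affine in $(\tilde\mu,z)$. Also $\psi+\xi=2\theta\ln[2\cosh(E/2\theta)]$ is strictly concave in $E^2$. The functional is therefore strictly concave and has a unique maximizer. Differentiating the maximum gives

$$\partial_\mu P=2m,\qquad \partial_\lambda P_\lambda|_{\lambda=0}=-\Delta^2 .\tag{4}$$

Since $P$ is convex and differentiable in $\mu$, $m$ is continuous. It runs from $0$ to $\infty$, because $P$ is nonnegative, nondecreasing, and at least $\frac43\mu^{3/2}$ for $\mu>0$. For $\theta>0$ the functional is strictly convex in $\mu$ at fixed $(m,\Delta)$, so $m$ is strictly increasing.

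By concavity, a point with $\Delta=0$ is the maximizer exactly when the first-order conditions hold. With $\tilde\mu=\theta s$, these read $m=\sqrt\theta\mathcal N(s)$ and $I(s)\le\sqrt\theta$. Since $m$ determines $\mu$, this is the stated criterion. At $\theta=0$, a maximizer with $\Delta=0<m$ would have $\tilde\mu=m^2>0$. This is impossible, because the derivative with respect to $\Delta^2$ then diverges.

To find the shape of $I$, let

$$\chi(x)=-\frac{d}{dx}\frac{\tanh(x/2)}{2x}=\frac{g(x)}{2x^2},\qquad g(x)=\frac{\sinh x-x}{1+\cosh x}.$$

Then $I'(s)=\int_0^\infty\chi(y^2-s)\,dy$, which is positive for $s\le0$. For $s>0$, since $\chi$ is odd,

$$\frac{2I'(s)}{\sqrt s\,\chi(s)}=\int_0^\infty\frac{\chi(sx)}{\chi(s)}\Big[\frac1{\sqrt{1+x}}-\frac{\mathbf 1_{x<1}}{\sqrt{1-x}}\Big]dx.\tag{5}$$

One has $g'(x)=p\sinh p/\cosh^3p$ with $p=x/2$. Hence $xg''/g'=1+p\coth p-3p\tanh p$. This is strictly decreasing, because $(p\coth p)'\le\tanh p$.

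It follows that $g/(xg')=\int_0^1g'(xx')/g'(x)\,dx'$ increases, so $x\chi'/\chi$ decreases. Thus $\chi(sx)/\chi(s)$ increases with $s$ for $x<1$, where the bracket in (5) is negative. It decreases with $s$ for $x>1$, where the bracket is positive. So (5) is strictly decreasing in $s$, and $I'$ has at most one zero.

Finally, the partial-fraction expansion of $\tanh$ gives

$$I(s)=\sum_{n\ge0}\frac{\pi\sqrt{(r_n+s)/2}}{\omega_nr_n},\qquad \omega_n=(2n+1)\pi,\quad r_n=\sqrt{\omega_n^2+s^2}.$$

Each term is at most $(3\sqrt3/4)^{1/2}$ times its value at $s=0$, and tends to zero as $s\to\pm\infty$. So $I(\pm\infty)=0$ and the maximum exists. The bounds on $\theta_*$ follow from $I(0)=(1-2^{-3/2})\zeta(3/2)/\sqrt{2\pi}\approx0.6737$. ∎

The reason for Theorem 1 is geometric. The low-energy region $|uv|\lesssim\kappa$ is a hyperbolic cross, made of about $\Lambda$ pieces of equal area and different aspect ratio. We group these pieces into "flavors". A fluctuation with a given wave vector is either too fast to matter or effectively uniform for all but two flavors. Momentum sectors have been used as flavors before [13], and sectors of this shape appear in Ref. [14].

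We also need the following standard fact about infinite-range models [9]. We include a short sampling proof, similar in spirit to Ref. [15]. Write $\mathcal F(\mathcal H)=-\theta\ln{\rm Tr}\,e^{-\mathcal H/\theta}$, which is monotone and concave in $\mathcal H$. At $\theta=0$ it means the lowest eigenvalue.

**Lemma.** *On $(\mathbb C^4)^{\otimes n}$ let $\mathcal H=\sum_\tau\mathcal H_\tau-n\sum_{i=1}^3g_iX_i^2$, with $X_i=n^{-1}\sum_\tau x^i_\tau$. Here $\mathcal H_\tau$ and $x^i_\tau$ are self-adjoint on factor $\tau$, and $\|x_\tau^i\|\le1$. Suppose $\theta$, $g_i\ge0$ and $\|\mathcal H_\tau\|$ are bounded. Then*

$$\mathcal F(\mathcal H)\ge\min_{z\in[-1,1]^3}\Big[n\sum_ig_iz_i^2+\sum_\tau\mathcal F\Big(\mathcal H_\tau-2\sum_ig_iz_ix^i_\tau\Big)\Big]-O(\sqrt n).$$

*Proof.* Draw three disjoint random sets of $\ell=\lfloor\sqrt n\rfloor$ factors. Let $Z_i$ be the mean of $x^i_\tau$ over the $i$th set. For fixed $i$ all these operators commute, so the sampling average of $(X_i-Z_i)^2$ is at most $1/\ell$.

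Use $-X_i^2=Z_i^2-2Z_iX_i-(X_i-Z_i)^2$. Up to $O(n/\ell)$, $\mathcal H$ is then bounded below by the sampling average of $\sum_\tau\mathcal H_\tau+n\sum_ig_i(Z_i^2-2Z_iX_i)$. By concavity it suffices to treat one sample.

Delete the sampled factors from $\sum_\tau\mathcal H_\tau$ and from the $X_i$, at a cost $O(\ell)$. The $Z_i$ are now conserved and can be replaced by their eigenvalues. The sampled factors carry entropy at most $3\ell\ln4$, and restoring their terms costs another $O(\ell)$. ∎

*Proof of Theorem 1.* For a state $\varrho$ with entropy $S$ and hole number $N$, define

$$\Omega=\frac{\langle H-\mu E_0N\rangle-TS}{L^2E_0\rho_0},\qquad K=\frac{\sum_ky^2\langle a_k^\dagger a_k+b_k^\dagger b_k\rangle}{L^2\rho_0},\qquad \|X\|_\varrho^2=\frac1{L^2}\sum_r\langle X^\dagger(r)X(r)\rangle .$$

This seminorm obeys Parseval's identity. An annihilator restricted to a fraction $\phi$ of the modes has operator norm $\sqrt\phi$. We use two parameters $Y\ge1$ and $M\in\mathbb N$, held fixed as $V\to0$. Constants $C$ do not depend on them.

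*Step 1: high-energy modes.* For $\kappa Y\le\pi^2$, the fraction of the zone with $y\le Y$ is

$$\frac{\kappa Y}{\pi^2}\Big(1+\ln\frac{\pi^2}{\kappa Y}\Big)=\rho_0(Y+o(1)).\tag{6}$$

This fraction is at most $C\rho_0Y$ for all $Y\ge1$.

Let $f$ and $f'$ each be $a$ or $b$, with any displacements. Split $f=\sum_lf_l$, where $f_0$ has $y\le Y$ and $f_l$ has $2^{l-1}Y<y\le2^lY$. Anticommutation gives

$$ff'-f_0f_0'=\sum_{l\ge1}(f_{\le l}f'_l-f'_{<l}f_l).$$

In each product the left factor has operator norm at most $(C2^lY\rho_0)^{1/2}$. The right factor has seminorm at most $(4K\rho_0)^{1/2}/(2^lY)$. Therefore

$$\|ff'-f_0f_0'\|_\varrho\le C\rho_0\sqrt{K/Y},\qquad\|f_0f'_0\|\le CY\rho_0 .\tag{7}$$

By (B), the interaction contributes at least $-C(Y^2+K/Y)$ to $\Omega$. Take $Y$ to be a large constant. By (A) and (6), half of the kinetic term controls the entropy and the terms proportional to $N$. This gives $\Omega\ge cK/4-C$.

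The vacuum has $\Omega=0$, so all near-minimizers have $K\le C$. We restrict to such states. For them, (7) with $Y=1$ gives $\|ff'\|_\varrho\le C\rho_0$.

*Step 2: flavors.* Put $R=e^{\sqrt\Lambda}$, $p_j=\kappa^{j/M}$ and $p'_j=\kappa^{1-(j-1)/M}$. For $j=1,\dots,M$ define

$$\Gamma_j=\{y\le Y,\ |u|\ge R^2p_j,\ |v|\ge R^2p_j'\},\qquad Q_j=\{|q_u|\le p_j,\ |q_v|\le p'_j\}.$$

On $\Gamma_j$ we have

$$|u|\le Yp_{j-1}/R^2,\qquad |v|\le Yp'_{j+1}/R^2 .\tag{8}$$

So the $\Gamma_j$ are disjoint and all their momenta tend to zero. For $y_0\le Y$, the part of $\Gamma_j$ with $y\le y_0$ occupies the fraction

$$\frac\kappa{\pi^2}\int_0^{y_0}\Big[\ln\frac{y}{R^4\kappa^{1/M}}\Big]_+dy=\frac{\rho_0}{M}(y_0+o(1)).\tag{9}$$

Cut momentum space into rectangles with sides $Rp_j$ and $Rp'_j$, rounded to the momentum lattice. Call those contained in $\Gamma_j$ *tiles*. The *core* of a tile consists of the $k$ for which $k+Q_j$ lies in the tile. Across a tile, $|u|$ and $|v|$ vary by a relative amount at most $1/R$, and the core omits a fraction $O(1/R)$. Thus (9) also holds for the union of the tiles and for the union of the cores.

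Let $a^j(r)$ be the part of $a(r)$ with momenta in the cores of flavor $j$. Let $b^j(r)$ be the part of $b(r)$ with the opposite momenta. Put $D=ba$ and $D^\circ=\sum_{i,j}b^ia^j$.

By (6) and (9), discarding the other modes with $y\le Y$ changes $f_0$ by $o(\sqrt{\rho_0})$ in operator norm. By (8), so does removing a fixed displacement. Together with (7), this shows that any displaced product $ba$ lies within

$$\rho_0\,(CY^{-1/2}+o(1))\tag{10}$$

of $D^\circ$ in seminorm. Displaced products $aa$ and $bb$ lie within the same distance of zero, since an annihilator squares to zero. Property (B) then gives

$$\frac{\langle W\rangle}{L^2E_0\rho_0}=-\frac{\|D^\circ\|_\varrho^2}{\rho_0^2}+O(Y^{-1/2})+o(1).\tag{11}$$

*Step 3: decoupling the flavors.* Expand $\sum_rD^{\circ\dagger}D^\circ$ in four flavor indices. By (8), conservation of $u$ requires the smallest index to occur at least twice. Conservation of $v$ requires the same of the largest. So the indices are all equal or form two pairs. Define

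$$\alpha_j=b^ja^j,\qquad \nu_j=\tfrac12(a^{j\dagger}a^j+b^{j\dagger}b^j),\qquad \sigma_j=\tfrac12(a^{j\dagger}a^j-b^{j\dagger}b^j),\qquad \beta_j=a^{j\dagger}b^j .$$

Each has norm at most $2Y\rho_0/M$. The terms with two distinct pairs sum to

$$\sum_r\sum_{i\ne j}(\alpha_i^\dagger\alpha_j+\nu_i\nu_j-\sigma_i\sigma_j-\beta_i\beta_j^\dagger).$$

Adding or removing the terms with all indices equal costs $CY^2\rho_0^2/M$ per cell. Once completed to squares, the $\sigma$ and $\beta$ terms are nonpositive. With $\alpha=\sum_j\alpha_j$ and $\nu=\sum_j\nu_j$,

$$\|D^\circ\|_\varrho^2\le\|\alpha\|_\varrho^2+\|\nu\|_\varrho^2+CY^2\rho_0^2/M .\tag{12}$$

Let $\Pi$ be the Fourier projection onto the window $|q_u|,|q_v|\le\kappa^\gamma$. A product of annihilators from flavors $i<j$ has $|q_u|>p_i$ and $|q_v|>p'_j$. Then $|q_uq_v|>\kappa\ge\kappa^{2\gamma}$, so it lies outside the window. Hence $\Pi D^\circ=\Pi\alpha$.

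Next let $\bar\alpha_j$ be the part of $\alpha_j$ with $q\in Q_j$, and define $\bar\nu_j$ likewise. By (8), the remainder has $p_j<|q_u|\le p_{j-1}$ or $p'_j<|q_v|\le p'_{j+1}$. A given $q$ satisfies this for at most two values of $j$. Parseval's identity gives

$$\Big\|\sum_j(\alpha_j-\bar\alpha_j)\Big\|_\varrho^2\le2\sum_j\|\alpha_j\|_\varrho^2\le CY^2\rho_0^2/M,$$

and the same bound holds for $\nu$.

A momentum inside the window belongs to at most $M$ of the boxes $Q_j$. A momentum outside it belongs to at most $\gamma M$ of them. Apply the Cauchy–Schwarz inequality at each $q$. For $|\lambda|\le1-\gamma$, (12) becomes

$$\|D^\circ\|_\varrho^2-\lambda\|\Pi D^\circ\|_\varrho^2\le M\sum_j\Big[(1-\lambda)\|\bar\alpha_j\|_\varrho^2+\|\bar\nu_j\|_\varrho^2\Big]+\frac{CY^2\rho_0^2}{\sqrt M}.\tag{13}$$

Different flavors no longer interact on the right side.

*Step 4: solving one flavor.* Fix $j$. Suppose it has $n$ tiles $\tau$, each with $n_1\times n_2$ momenta $k_\tau+2\pi d/L$. Put $\omega=n_1n_2/L^2$. By (9), $Y':=M\omega n/\rho_0\to Y$. Since $\omega\simeq R^2\kappa^{1+1/M}/4\pi^2$, we have $n\to\infty$.

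For $X\in\mathbb Z_{n_1}\times\mathbb Z_{n_2}$, let $\varphi_X(d)=\exp[2\pi i(d_1X_1/n_1+d_2X_2/n_2)]$. Define canonical fermions

$$A_{\tau X}=\sum_d\frac{\varphi_X(d)\,a_{k_\tau+2\pi d/L}}{\sqrt{n_1n_2}},\qquad B_{\tau X}=\sum_d\frac{\varphi_X(d)^*\,b_{-k_\tau-2\pi d/L}}{\sqrt{n_1n_2}} .$$

Set $N_{\tau X}=A_{\tau X}^\dagger A_{\tau X}+B_{\tau X}^\dagger B_{\tau X}$, $F_X=\sum_\tau B_{\tau X}A_{\tau X}$ and $G_X=\frac12\sum_\tau N_{\tau X}$. A superscript $\circ$ on these operators means that only core momenta are kept.

A transfer $q=2\pi d/L\in Q_j$ keeps a core momentum inside its tile. So no term connects two tiles or wraps around one, and

$$\sum_re^{-iq\cdot r}\alpha_j(r)=\sum_X\varphi_X(d)^*F_X^\circ .$$

The same identity relates $\nu_j$ to $G^\circ_X$. Distinct $q\in Q_j$ give distinct $d$ modulo $(n_1,n_2)$. With an overline denoting the average over $X$, Bessel's inequality yields

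$$\|\bar\alpha_j\|_\varrho^2\le\omega^2\,\overline{\langle F_X^{\circ\dagger}F^\circ_X\rangle},\qquad\|\bar\nu_j\|_\varrho^2\le\omega^2\,\overline{\langle (G_X^\circ)^2\rangle}.$$

Dropping the superscript changes $F_X$ and $G_X$ by $O(nR^{-1/2})$ in norm. By (A), $\epsilon/E_0$ may be replaced on each tile by a constant $y_\tau^2$, with error $o(1)$.

The energy of flavor $j$, in the units of $\Omega$, is therefore at least $(\omega/\rho_0)\overline{\langle\mathcal H_X\rangle}-o(1)$, where

$$\mathcal H_X=\sum_\tau(y_\tau^2-\mu)N_{\tau X}-\frac{Y'}n\big[(1-\lambda)F_X^\dagger F_X+G_X^2\big].$$

These are even operators on disjoint sets of modes, so their partition functions multiply.

Up to $O(n)$, $F_X^\dagger F_X$ is the sum of the squares of the two Hermitian parts of $F_X$. The Lemma therefore applies. The Hamiltonian $\xi N-\Delta(BA+{\rm h.c.})$ of one pair of modes has free energy $-\psi$, and the phase of $\Delta$ is immaterial. By (9), the $y_\tau$ become uniformly distributed on $[0,Y]$. Using $\psi\ge0$,

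$$\frac\omega{\rho_0}\mathcal F(\mathcal H_X)\ge-\frac1M\max_{m,\Delta}\Big[\int_0^Y\psi\,dy-\frac{\Delta^2}{1-\lambda}-m^2\Big]-o(1)\ge-\frac{P_\lambda}M-o(1).$$

The modes outside all tiles are free in this lower bound. By (A), (6) and (9), they contribute $o(1)$ plus a term that vanishes as $Y\to\infty$.

Sum over $j$ and use (10), (11) and (13). Then let $M\to\infty$, and afterwards $Y\to\infty$. For every state with $K\le C$ we obtain

$$\Omega+\lambda\,\|\Pi D\|_\varrho^2/\rho_0^2\ \ge\ -P_\lambda-o(1).\tag{14}$$

*Step 5: conclusion.* For an upper bound, put each core pair $(a_k,b_{-k})$ in the Gibbs state of $\xi N-\Delta(b_{-k}a_k+{\rm h.c.})$ at temperature $\theta$. Leave all other modes empty. No mode with $y>Y$ is occupied, so (11) holds with error $o(1)$.

Write $\langle ba\rangle=\rho_0\Delta'$ and $\langle a^\dagger a\rangle=\langle b^\dagger b\rangle=\rho_0m'$. Wick's theorem gives

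$$\Omega=-\int_0^Y\psi\,dy+\Delta^2+m^2-(\Delta-\Delta')^2-(m-m')^2+o(1).$$

Drop the two negative squares and let $Y\to\infty$. This gives $\min\Omega\le-P+o(1)$, which with (14) proves (i).

For a near-minimizer, (14) now reads $\lambda\|\Pi D\|_\varrho^2/\rho_0^2\ge P-P_\lambda-o(1)$. Let $\lambda\to0$ from both sides. By (4), $\|\Pi D\|_\varrho^2/\rho_0^2\to\Delta^2$.

The factor $(-1)^{x_1}$ in $a$ and $b$ makes $c_{x+e}c_x$ equal to $\eta_e$ times a displaced product $ba$. By (10), with $Y$ arbitrarily large, it differs from $\eta_eD$ by $o(\rho_0)$ in seminorm. This proves (iii). Varying $\mu$ instead of $\lambda$ proves (ii). ∎

So far we have assumed, as in Refs. [2,3], a rigid hole band and a given attraction. Both can be derived in an electronic model. Let $d_{x\sigma}$ annihilate an electron, with double occupancy allowed, and consider

$$H_{\rm el}=-t_0\sum_{\langle xx'\rangle\sigma}(d^\dagger_{x\sigma}d_{x'\sigma}+{\rm h.c.})-h\sum_x(-1)^{x_1+x_2}(n_{x\uparrow}-n_{x\downarrow})+U\sum_xn_{x\uparrow}n_{x\downarrow}+J\sum_{\langle xx'\rangle}\Big({\bf S}_x\!\cdot\!{\bf S}_{x'}-\frac{n_xn_{x'}}4\Big).$$

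The field $h$ imposes the Néel background. The noninteracting bands are those of a spin-density wave [16].

**Theorem 3.** *Fix $t_0,h>0$ and any ratio $U/J$, and let $J\to0^+$. Put the chemical potential a distance $\mu E_0$ below the top of the Hartree–Fock valence band. Then statements (ii) and (iii) of Theorem 1, and hence Eq. (3), hold for $H_{\rm el}$ with*

$$t=2t_0^2/h,\qquad V=J/2 .$$

*Here $c_x$ annihilates a hole in the valence-band Wannier orbital centered at $x$, which has spin up on A and spin down on B.*

*Proof.* Normal-order the interaction with respect to the filled valence band of the quadratic problem with parameters $(\tilde t,\tilde h)$. The contractions only shift the hopping, the staggered field and the chemical potential, by smooth functions of order $J$. By the contraction mapping principle, we can choose $(\tilde t,\tilde h)=(t_0,h)+O(J)$ so that the quadratic part $H_0$ is this reference problem.

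The holes then have energy

$$\epsilon=\sqrt{\tilde h^2+4\tilde t^2(\cos k_x+\cos k_y)^2}-\tilde h,$$

which satisfies (A). Conduction electrons cost at least $2\tilde h$. Choose each Bloch function positive on its dominant sublattice. The Bloch functions are then smooth and periodic, so all real-space coefficients are summable, with uniformly small tails.

Let $W$ be the quartic term that involves only holes. Setting its displacements to zero means evaluating the Bloch functions at $(\pi,0)$. There the up orbital lies entirely on A and the down orbital entirely on B. The $U$ term therefore vanishes. The exchange on a bond equals $-\frac J2\mathcal B^\dagger\mathcal B$, with $\mathcal B=d_{x\downarrow}d_{x'\uparrow}-d_{x\uparrow}d_{x'\downarrow}$, and it reduces to $-\frac J2a^\dagger b^\dagger ba$. Thus (B) holds with $V=J/2$.

It remains to remove the conduction electrons. The terms that create or destroy four quasiparticles are eliminated by a Schrieffer–Wolff transformation $e^{\mathcal S}$ [17]. The energy denominators are smooth and at least $4\tilde h$. So $\mathcal S$ is a charge-conserving quartic operator whose coefficients have absolute sum $O(J)$ per cell. A commutator of even polynomials of bounded degree multiplies such sums, up to a constant. Taylor's formula to second order gives

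$$e^{\mathcal S}H_{\rm el}e^{-\mathcal S}={\rm const}+H_0+W+\mathcal R .$$

Let $n_h$ and $n_f$ be the densities of holes and conduction electrons in an arbitrary state. Charge conservation and the Cauchy–Schwarz inequality bound the normal-ordered terms of $\mathcal R$, per cell, as follows.

- First-order terms with two creators and two annihilators both create and destroy a conduction electron. They are at most $CJn_f$.
- First-order terms with three creators create a conduction electron. They and their adjoints are at most $CJ\sqrt{n_f(n_h+n_f)}$.
- Second-order terms with both creators and annihilators are at most $CJ^2(n_h+n_f)$.
- Second-order terms with only creators create a conduction electron. They and their adjoints are at most $CJ^2\sqrt{n_f}$.
- The Taylor remainder has norm at most $CJ^3$.

For small $J$ it follows that

$$|\langle\mathcal R\rangle|/L^2\le\tfrac h2n_f+CJ^2n_h+CJ^3 .$$

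Now $E_0\propto J^2\Lambda^2$ and $E_0\rho_0\propto J^3\Lambda^4$. The last two terms are therefore a shift of $\epsilon$ by $o(E_0)$, which (A) allows, and an energy $o(E_0\rho_0)$. The conduction electrons keep a gap larger than $h$, so their thermal contribution is exponentially small.

Compare the transformed equilibrium state with a trial state made of the hole Gibbs state and an empty conduction band. Subadditivity of the entropy and Theorem 1(i) show two things. First, $n_f=o(\rho_0)$. Second, the restriction of the transformed state to the holes is a near-minimizer, so Theorem 1(ii) and (iii) apply to it.

Finally, $e^{\mathcal S}$ conserves charge, and it changes $c_{x+e}c_x$ by $O(J)=o(\rho_0)$ in norm. ∎

Three limitations should be kept in mind. (i) The results are asymptotic, and the small parameter is only $1/\ln(t/V)$. The cuprate value $V\approx0.9t$ is not covered, so the figures of 100 K and 15% are neither confirmed nor refuted. (ii) Our $T_c$ is the temperature at which the pair weight $C_{ee'}$ appears at leading order. We do not prove infinite-range order at $T=0$ or a Kosterlitz–Thouless phase at $T>0$. (iii) The Néel order in Theorem 3 is imposed by a field.

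In summary, the flat-band route to d-wave pairing holds for the full interacting Hamiltonian at weak coupling. The charge and spin channels leave only a Hartree shift, and no extra repulsion is needed to prevent phase separation. The transition temperature forms a single dome whose height and position are given by Eq. (3). The same dome arises for electrons with on-site repulsion and exchange in a Néel background.
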